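# Multi-source reachability by closing blocks: a short proof of the Elkin–Trehan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkin and Trehan showed that reachability from $n^\sigma$ sources in an $n$-vertex digraph can be computed in randomized time $\tilde O(n^{1+2\omega(\sigma)/3})$. If the graph has $n^\mu$ edges, their bound is $\tilde O(n^{(1+\mu+2\omega(\sigma))/3})$. We prove both bounds deterministically, for all $0\le\sigma\le1$ and $1\le\mu\le2$, in under a page. The algorithm has three steps and no recursion. Its analysis needs no recurrence and no knowledge of how the cost of matrix multiplication scales. A separate short argument recovers their bounds for graphs with small separators.

## 1. The theorem and its history

Let $G=(V,E)$ be a digraph with $n\ge2$ vertices and at most $m$ edges, where $n\le m=n^\mu\le n^2$. Let $S\subseteq V$ be a set of $k=n^\sigma$ sources. The *$S\times V$ reachability problem* asks, for all $s\in S$ and $v\in V$, whether $s$ reaches $v$.

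Fix any deterministic algorithm for multiplying a $k\times n$ Boolean matrix by an $n\times n$ one. We call one use of it a *product*. Let $M$ bound its running time, where $n^2\le M=O(n^3)$.

As in [ET], we write $n^{\omega(\sigma)}$ for the cost achieved by fast matrix multiplication, and $\omega=\omega(1)$. If these exponents are read as infima, add $o(1)$ to them, both there and here. The notation $\tilde O$ hides polylogarithmic factors.

**Theorem 1.** *$S\times V$ reachability can be computed deterministically within each of the following time bounds:*

- **(a)** $O(nM^{2/3})$;
- **(b)** $O(\sqrt{n/k}\;M\log n)$;
- **(c)** $O((mn)^{1/3}M^{2/3}\log n)$.

With $M=n^{\omega(\sigma)}$, parts (a) and (c) have exponents $1+\frac23\omega(\sigma)$ and $\frac13(1+\mu+2\omega(\sigma))$. This is the main result of Elkin and Trehan [ET, Theorems 2 and 3], without randomization.

### Previous results

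The classical solutions are a search from every source, in time $O(km)$, and transitive closure, in time $\tilde O(n^\omega)$ [Mu].

Elkin and Trehan first add shortcut edges that reduce the diameter to $D$, and then perform about $D$ products. The difficulty lies in the shortcut construction, which they take from Kogan and Parter [KP22]. It runs in time $\tilde O(mn/D^2+n^{3/2})$ and uses minimum-cost flow and random sampling.

In June 2026, Kogan and Parter [KP26a] and Saha, Xu and Ye [SXY] obtained the stronger, essentially optimal, deterministic bound $\tilde O(n^{\omega(\sigma)})$. The divide-and-conquer argument of [KP26a] is the simplest earlier route to the Elkin–Trehan theorem that we know.

The recent bound $\omega\le9/4$ [OAI] also implies the exponent in (a), since that exponent is at least $7/3$. This is a much deeper result, and we do not use it.

### What is new

Our contribution is a simpler proof. We neither improve nor reprove the optimal bound of [KP26a, SXY].

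We use a very elementary shortcut: cut a topological order into intervals and close each interval transitively. Kogan and Parter use this shortcut in work on parallel single-source reachability [KP26b, §1.2.2]. The final multiplication loop is the one in [ET].

The new observation is that this shortcut already gives the whole Elkin–Trehan theorem, including its dependence on $m$. Part (a) follows by closing the intervals by brute force. Part (c) needs only the block identity (1) and the inequality (2) below.

| | Kogan–Parter [KP26a] | This proof |
|---|---|---|
| Preprocessing | Contract strong components and sort | The same |
| Algorithm | Recurse on halves, building an auxiliary graph for each right half | Close the intervals, then repeat $X\leftarrow XA$ |
| Correctness | Induction over the recursive instances | A path never returns to an interval |
| Running time | Unroll a recurrence, regroup the sources at each level, and sum the levels | Count the products |
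| Multiplication bound needed | A power law at $\log n$ different sizes | One number $M$, at one size |

Section 2 is the complete proof. Section 3 checks the numerical comparisons that accompany the theorem in [ET]. Section 4 is independent and treats the remaining running-time bounds of [ET].

## 2. Proof of Theorem 1

**Algorithm.** Let $D$ be an integer with $1\le D\le n$.

1. Contract the strongly connected components and sort the resulting acyclic graph topologically, in linear time [Ta]. Append isolated vertices so that there are again $n$ vertices. Cut the order into $r\le D$ intervals of at most $b=\lceil n/D\rceil$ vertices each.
2. Replace the subgraph induced by each interval with its reflexive transitive closure. Let $A$ be the adjacency matrix of the whole resulting graph.
3. Let $X$ be the $k\times n$ matrix whose row $s$ has a single 1, at the component of $s$. Repeat $X\leftarrow XA$ a total of $2D-1$ times. Report that $s$ reaches $v$ if row $s$ has a 1 at the component of $v$.

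**Correctness.** Steps 1 and 2 preserve reachability. A path in the acyclic graph only moves forward, so it consists of at most $D$ stretches, each inside one interval, joined by single edges. After step 2, each stretch can be replaced by one edge. Hence every reachable vertex is reachable in at most $2D-1$ steps. Since $A$ has ones on its diagonal, step 3 finds exactly these vertices.

Steps 1 and 3 take time $O(DM)$. It remains to implement step 2 and choose $D$.

**(a)** Close each interval by any cubic-time method, such as a search from each of its vertices. This takes time $O(Db^3)=O(n^3/D^2)$. For $D=\lceil n/M^{1/3}\rceil$, the total is
$$O(n^3/D^2+DM)=O(nM^{2/3}).$$

**(b)** Take $D=\lceil\sqrt{n/k}\,\rceil$, so that $b\le Dk$. Let $C_1,\dots,C_r$ be the adjacency matrices of the intervals, with ones on their diagonals. Squaring each of them $\lceil\log_2n\rceil$ times gives its closure. All of them can be squared at once:
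$$
\begin{pmatrix}C_1&\cdots&C_r\end{pmatrix}
\begin{pmatrix}C_1&&\\&\ddots&\\&&C_r\end{pmatrix}
=\begin{pmatrix}C_1^2&\cdots&C_r^2\end{pmatrix}.
\tag{1}
$$
Here blocks written side by side are padded with zero rows to height $b$. The left factor has at most $Dk$ rows, so (1) costs at most $D$ products. The total time is $O(DM\log n)$.

**(c)** Use either (b) or a search from every source, whichever has the smaller bound. A minimum is at most a weighted geometric mean, so
$$
\min\Big\{km,\ \sqrt{n/k}\;M\Big\}
\le (km)^{1/3}\Big(\sqrt{n/k}\;M\Big)^{2/3}
=(mn)^{1/3}M^{2/3}.
\tag{2}
$$
This completes the proof. ∎

## 3. Comparison with the classical bounds

Theorems 2 and 3 of [ET] also give ranges in which the exponent beats $\min\{\mu+\sigma,\omega\}$. These statements refer to the bounds of [VXXZ], under which $\omega(\cdot)$ is convex, $\omega(0.321334)=2$ and $\omega=2.371552$. Elkin and Trehan define a threshold $\tilde\sigma$, slightly above $1/3$, by $\omega(\tilde\sigma)=\frac32(1+\tilde\sigma)$.

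The exponent in Theorem 1(b) is the convex function
$$f(\sigma)=\omega(\sigma)+\tfrac12(1-\sigma).$$
For $\tilde\sigma<\sigma<1$, convexity gives two inequalities:

- $f(\sigma)<\omega$, because $f(0.321334)<2.34<\omega=f(1)$.
- $f(\sigma)-\sigma<2$, because $f(\tilde\sigma)-\tilde\sigma=2$ and $f(1)-1<2$.

Thus (b) beats both classical bounds for every $\mu$ in the nonempty interval $(f(\sigma)-\sigma,\,2]\subseteq[1,2]$. This interval contains the interval $I_\sigma$ of [ET], which has the same left endpoint. It also always contains the dense case $\mu=2$, where [ET] needs $\sigma$ to be at most about $0.53$.

## 4. Graphs with small separators

The second half of [ET] gives parallel algorithms for reachability and approximate distances in several graph families. Their running times also follow by closing blocks and then multiplying.

The construction below is essentially Cohen's [Co], arranged as in nested dissection [LRT]. Combining it with approximate rectangular products is due to [ET]. We simplify the analysis: Lemma 3 proves the hop bound and the stretch together, and Lemma 4 replaces the separate cost calculations for the different families.

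### Statement

A *separator tree* of $G$ is a rooted binary tree of height at most $L$, where $1\le L=O(\log n)$. Each node $t$ carries a nonempty vertex set $V_t$ and a subset $Z_t\subseteq V_t$, subject to the following rules.

- At the root, $V_t=V$. At a leaf, $Z_t=V_t$.
- At an internal node, $V_t\setminus Z_t$ is partitioned into sets $U_1,U_2$ with no edge between them in either direction. The children $t_1,t_2$ have $V_{t_i}=U_i\cup Z_t$.

These are the trees of [ET, §4.1]. Put
$$\Lambda=\max_t\frac{|Z_t|^\omega}{|V_t|}.$$

**Theorem 2.** *Let $G$ have edge weights in $\{0\}\cup[1,W]$, where $W\ge2$, and let $0<\varepsilon\le1$. Given a separator tree, one can deterministically compute $(1+\varepsilon)$-approximate $S\times V$ distances with polylogarithmic depth and work*
$$\tilde O\big((n\Lambda+n^{\omega(\sigma)})\,\varepsilon^{-1}\log W\big).$$

Unit weights and $\varepsilon=1$ give reachability. In this section, arithmetic on weights has unit cost, and "polylogarithmic" is in $n$, $1/\varepsilon$ and $\log W$.

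We use one standard tool, also used in [ET]. It is due to Zwick [Zw]; see [EN] for the rectangular and parallel form.

**Approximate products.** *Let two matrices have entries in $\{0,\infty\}\cup[1,R]$, where $R\ge2$, and let $0<\delta\le1$. One can compute a matrix lying entrywise between their min-plus product and $1+\delta$ times that product. The depth is polylogarithmic, and the work is $\tilde O(\delta^{-1}\log R)$ times that of a fast matrix product of the same shape.*

### Algorithm

First prune the tree. Turn every topmost node with $|Z_t|>|V_t|/L$ into a leaf, resetting $Z_t=V_t$. This multiplies each $|Z_t|$ by at most $L$. From now on we use the pruned tree, while $\Lambda$ keeps its original value.

Count a node as its own ancestor. The *bag* of $t$ is
$$B_t=V_t\cap\bigcup_{a\text{ ancestor of }t}Z_a .$$

To *close* a bag, take the weight matrix of the subgraph it induces in the current graph, with zero diagonal, and square it approximately $\lceil\log_2n\rceil$ times. This gives the distances in that subgraph up to a factor $\gamma=(1+\delta)^{\lceil\log_2n\rceil}$. Insert the finite estimates as edges, keeping the lightest of any parallel edges. No estimate is below the true distance, so distances in the graph do not change.

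1. In rounds $j=L,L-1,\dots,0$, close all bags at depth $j$ in parallel.
2. Let $A$ be the final weight matrix, with zero diagonal. Start with the $k\times n$ matrix that is $0$ at the entries $(s,s)$ and $\infty$ elsewhere. Multiply it approximately by $A$ a total of $2L+1$ times.

### Correctness

Follow a vertex $v$ down from the root. It passes to exactly one child at each step until it first belongs to some $Z_t$. Call this node the *home* of $v$, and call its depth the *level* of $v$. Every node $a$ with $v\in Z_a$ is a descendant of the home of $v$. Hence so is every node whose bag contains $v$.

Every edge has both ends in a common bag. For inserted edges this holds by construction. The ends of an original edge stay together in some child all the way to a leaf, where $B_t=V_t$. This gives the following property.

> $(*)$ Suppose $u$ and $v$ are adjacent, in either direction, and $\operatorname{level}(u)\le\operatorname{level}(v)$. Then $u$ lies in the bag of the home of $v$. If the levels are equal, the homes are equal.

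Indeed, let $u,v\in B_t$. Both homes are ancestors of $t$, so the home of $u$ is an ancestor of the home $a$ of $v$. Also $u\in V_t\subseteq V_a$, and therefore $u\in B_a$.

**Lemma 3.** *Suppose that just before round $j$ the graph has a path $P$ of weight $x$ whose vertices all have level at most $j$. Then the final graph has a path with the same ends, at most $2j+1$ edges, and weight at most $\gamma^{j+1}x$.*

*Proof.* Use induction on $j$. Consider a maximal run of consecutive level-$j$ vertices of $P$, extended by its at most two neighbours on $P$. By $(*)$, this subpath lies in a single bag at depth $j$. Round $j$ therefore supplies one edge that replaces it, with at most $\gamma$ times its weight. The extended runs are edge-disjoint, so we can replace all of them.

If one run is all of $P$, as is always the case for $j=0$, we are done. Otherwise, only the first and last vertices of the new path can have level $j$. Set aside the at most two edges at those vertices and apply the induction hypothesis to the rest. ∎

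With $j=L$, the lemma applies to every path of $G$. So the output approximates all $S\times V$ distances within a factor $(1+\delta)^N$, where
$$N=(L+1)\lceil\log_2n\rceil+2L+1=O(\log^2n).$$
Take $\delta=\varepsilon/(2N)$. Then $(1+\delta)^N\le e^{\varepsilon/2}\le1+\varepsilon$.

### Cost

**Lemma 4.** $\sum_t|B_t|^\omega=\tilde O(n\Lambda)$.

*Proof.* After pruning, every internal node satisfies
$$|V_{t_1}|+|V_{t_2}|=|V_t|+|Z_t|\le(1+1/L)|V_t|.$$
So the sizes $|V_t|$ at any one depth sum to at most $3n$. Also $|Z_t|^\omega\le L^\omega\Lambda|V_t|$. Hence the vector of sizes $|Z_t|$ at any one depth has $\ell_\omega$-norm at most $z=L(3n\Lambda)^{1/\omega}$.

Let $\beta_j$ be the $\ell_\omega$-norm of the vector of bag sizes at depth $j$. Then $\beta_0\le z$. The children of $t$ satisfy
$$B_{t_i}=(B_t\cap U_i)\cup Z_t\cup Z_{t_i}.$$
Since $U_1$ and $U_2$ are disjoint, $|B_t\cap U_1|^\omega+|B_t\cap U_2|^\omega\le|B_t|^\omega$. The triangle inequality for the $\ell_\omega$-norm now gives
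$$\beta_{j+1}\le\beta_j+2z+z.$$
Thus $\beta_j\le(3L+1)z$ for all $j$, and $\sum_j\beta_j^\omega=\tilde O(n\Lambda)$. ∎

The algorithm has $N$ successive stages of approximate products, so its depth is polylogarithmic. Each stage at most quadruples the largest finite entry, so $\log R=O(\log W+\log^2n)$ throughout. Apart from the factor $\tilde O(\varepsilon^{-1}\log W)$, step 1 costs $n\Lambda$ by Lemma 4, and step 2 costs $n^{\omega(\sigma)}$. This proves Theorem 2. ∎

### The graph families of [ET]

For each family, the tree comes from applying a known separator theorem until the separator bound exceeds a small constant fraction of $x=|V_t|$. The leaves then obey the same bound up to a constant factor. Substituting into the definition of $\Lambda$ gives the following table. The treewidth row uses $|Z_t|\le|V_t|$, and the last three rows use $\omega\ge2$.

| Family | Separator size | $n\Lambda$, up to logarithms |
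|---|---|---|
| Recursive $x^\rho$-separators | $O(x^\rho)$ | $n^{\omega\rho}+n$ |
| Treewidth $n^\rho$ | $\tilde O(n^\rho)$ | $n^{\omega\rho+1-\rho}$ |
| Genus $g\ge1$ | $O(\sqrt{gx})$ | $(gn)^{\omega/2}$ |
| $K_h$-minor-free, or $h$-finite element | $\tilde O(h\sqrt x)$ | $(h\sqrt n)^\omega$ |
| $q$-nearest-neighbour or $q$-ply in $\mathbb R^d$, $d\ge2$ | $O(q^{1/d}x^{1-1/d})$ | $(q^{1/d}n^{1-1/d})^\omega$ |

Adding $n^{\omega(\sigma)}$ gives the running-time bounds of [ET, §§4–7], up to polylogarithmic factors. In [ET] the tree is either part of the input or built by a previously known algorithm. For treewidth, that algorithm is the deterministic $n^{2+o(1)}$-time polylogarithmic approximation of [CS]. The same preprocessing applies here unchanged.
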